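\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Uq}{U_q(\widehat{\g})}
\newcommand{\UqD}{U_q^{(D)}(\widehat{\g})}
\newcommand{\UslD}{U_q^{(D)}(\widehat{\mathfrak{sl}}_2)}

\title{Ordered Exponentials of Currents and the Universal $\R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Ding, Khoroshkin and Pakuliak on
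the integral form of the universal $\R$-matrix of $\Uq$ with the Drinfeld
comultiplication. For any simple $\g$, the axioms of the $\R$-matrix are
instances of one addition formula, and the vanishing conditions behind this
formula are read off from a single coefficient of the Serre relation. For
$\g=\mathfrak{sl}_2$ we compute the logarithm of the integral series directly,
as the contribution of the long cycles to a Cauchy determinant. No commutation
relations between composed currents are needed.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A universal $R$-matrix packs into one tensor the solutions of the Yang--Baxter
equation attached to the representations of a quantum group. For a quantum
affine algebra in the current realization of Drinfeld \cite{D}, with the
comultiplication that belongs to this realization, Khoroshkin and Tolstoy
\cite{KT} wrote it as an infinite product of $q$-exponentials. Ding and
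Khoroshkin \cite{DK} expressed it through the currents themselves, as an
ordered exponential made of multiple contour integrals. Ding, Khoroshkin and
Pakuliak \cite{DKP} then proved two theorems about such integrals. The purpose
of this note is to prove both of them more simply.

The first theorem says that, for any simple Lie algebra $\g$, a factorizable
system of integration cycles produces a universal $R$-matrix. The proof in
\cite{DKP} has three parts: an addition formula for the coproduct axioms, a
separate calculation for the intertwining axiom, and the vanishing of certain
residues of the integrands. The last part is omitted there, with a reference to
Enriquez \cite{E}. He derives the required zeros of matrix coefficients, for
$\g\ne G_2$, from an identity between delta functions, which was treated in
general by Ding and Jing \cite{DJ}; see \cite{CJKT,FJM} for later versions. We
obtain these zeros in all types with no identity at all, since a suitable
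coefficient of the Serre relation receives a contribution from only one of its
terms. We keep the addition formula of \cite{DKP}, but state it for arbitrary
currents. The intertwining axiom is then its special case over the dual numbers.

The second theorem evaluates the integrals for $\g=\mathfrak{sl}_2$. Their sum
is $\exp\sum_n I^{(n)}/n$, where $I^{(n)}$ is the zero mode of a composed field
$t^{(n)}(z)$. In \cite{DKP} one finds the poles, zeros and residues of products
of composed currents, deduces the algebra of the fields $t^{(n)}(z)$ and the
commutativity of the $I^{(n)}$, moves contours to get a recurrence, and solves
a differential equation. We use none of these steps. The integrand is a
symmetric Laurent polynomial times a Cauchy determinant, and by factorization
only the long cycles of the determinant survive in the logarithm. The shape of
the integration cycles and the size of $|q|$ play no role.

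Two devices in the second proof are borrowed. Reducing a contour integral to the
long cycles of a Cauchy determinant is an idea of Moore, Nekrasov and
Shatashvili \cite[Section 5]{MNS}. Extracting a logarithm as the linear term of
the $\nu$-th power is the replica argument, applied to ordered exponentials of
noncommuting operators in \cite{GLSW}.

As in \cite{DKP}, a factorizable system of cycles is a hypothesis of the first
theorem. Its existence for general $\g$ is a separate conjecture of that paper,
which we do not address. For $\mathfrak{sl}_2$ the cycles are constructed in
Section \ref{compl}.

\section{Currents and the Cartan factor}

This section fixes the notation and checks the standard properties of the
Cartan factor of the $R$-matrix. Throughout, $q\in\CC^*$ is not a root of
unity, a value of $\log q$ is fixed, $\kappa=q^{-1}-q$ and
$[n]=(q^n-q^{-n})/(q-q^{-1})$.

\subsection{The current realization}

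Let $\g$ be a simple Lie algebra with Cartan subalgebra $\hh$ and simple roots
$\alpha_1,\dots,\alpha_r$, and let $b_{ij}=(\alpha_i,\alpha_j)\in\ZZ$. The
algebra $\Uq$ is generated by a central element $c$, commuting elements
$d,h_1,\dots,h_r$, and the elements $e_{i,n}$, $f_{i,n}$, $a_{i,n}$ in
\[
e_i(z)=\sum_{n\in\ZZ}e_{i,n}z^{-n},\qquad
f_i(z)=\sum_{n\in\ZZ}f_{i,n}z^{-n},\qquad
\psi_i^\pm(z)=q^{\pm h_i}\exp\Bigl(\mp\kappa\sum_{n>0}a_{i,\pm n}z^{\mp n}\Bigr).
\]
The elements $e_{j,n}$, $f_{j,n}$, $a_{j,n}$ have eigenvalues $b_{ij}$,
$-b_{ij}$, $0$ under $\mathrm{ad}\,h_i$, and eigenvalue $n$ under
$\mathrm{ad}\,d$.\footnote{This is the sign of $d$ in \cite{DK}. It is the one
required by the tensor $\K$ and the highest degree modules of \cite{DKP},
although the opposite sign is printed among the relations there.}
The other relations are $[a_{i,n},a_{j,m}]=\delta_{n,-m}[nb_{ij}][nc]/n$ and
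\begin{gather}
[a_{i,n},e_j(z)]=\frac{[nb_{ij}]}{n}\,q^{-c|n|/2}z^ne_j(z),\qquad
[a_{i,n},f_j(z)]=-\frac{[nb_{ij}]}{n}\,q^{c|n|/2}z^nf_j(z),\label{ae}\\
[e_i(z),f_j(w)]=-\frac{\delta_{ij}}{\kappa}
\Bigl(\delta(zq^{-c}/w)\,\psi_i^+(zq^{-c/2})
-\delta(zq^{c}/w)\,\psi_i^-(wq^{-c/2})\Bigr),\label{ef}\\
(z-q^{b_{ij}}w)\,e_i(z)e_j(w)=(q^{b_{ij}}z-w)\,e_j(w)e_i(z),\label{ee}\\
\mathop{\mathrm{Sym}}_{z_1,\dots,z_m}\sum_{s=0}^m(-1)^s
\genfrac[]{0pt}{}{m}{s}_{q^{b_{ii}/2}}
e_i(z_1)\cdots e_i(z_s)\,e_j(z_0)\,e_i(z_{s+1})\cdots e_i(z_m)=0,\label{serre}
\end{gather}
together with \eqref{ee} and \eqref{serre} for $f$, with $q$ replaced by
$q^{-1}$. Here $\delta(z)=\sum_{n\in\ZZ}z^n$, and in \eqref{serre} $i\neq j$
and $m=1-2b_{ij}/b_{ii}$.

Write $c_s$ for $c$ acting in the $s$-th tensor factor. The Drinfeld
comultiplication makes $c,d,h_i$ primitive, and
\begin{equation}\label{delta}
\begin{gathered}
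\Delta e_i(z)=\psi_i^-(zq^{c_1/2})\ot e_i(zq^{c_1})+e_i(z)\ot1,\\
\Delta f_i(z)=f_i(zq^{c_2})\ot\psi_i^+(zq^{c_2/2})+1\ot f_i(z),\\
\Delta\psi_i^\pm(z)=\psi_i^\pm(zq^{\pm c_2/2})\ot\psi_i^\pm(zq^{\mp c_1/2}).
\end{gathered}
\end{equation}

\subsection{Highest degree modules and the tensor $\K$}

A \emph{graded space} will always be of the form $V=\bigoplus_{a\le a_0}V_a$.
A highest degree module is a module that $d$ grades in this way. The topological
Hopf algebra $\UqD$ is the completion of $\Uq$ adapted to these modules, and, as
in \cite{DKP}, its identities are checked on them. For the tensor below to make
sense, we let $\hh$ act diagonally and $c$ by a scalar.

Let $\Omega\in\hh\ot\hh$ be the canonical tensor, let $(d^{(n)}_{ij})$ be the
inverse of the matrix $([nb_{ij}])$, and let $\tilde a_{i,n}=q^{-nc/2}a_{i,n}$.
The Cartan factor of \cite{KT,DKP}, with both powers of $q^{c\ot d+d\ot c}$
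moved to the left, is
\[
\K=Q\exp M,\qquad Q=q^{-\Omega-c\ot d-d\ot c},\qquad
M=\kappa\sum_{n>0}\sum_{i,j}n\,d^{(n)}_{ij}\,\tilde a_{i,n}\ot\tilde a_{j,-n}.
\]
Since $M$ raises the degree of the first factor, $\exp M$ is a finite sum on
each vector.

\begin{lem}\label{K}
We have $(\Delta\ot\id)\K=\K_{13}\K_{23}$, $(\id\ot\Delta)\K=\K_{13}\K_{12}$, and
\begin{align*}
\K(e_i(z)\ot1)\K^{-1}&=e_i(zq^{c_2})\ot\psi_i^-(zq^{c_2/2}),\\
\K(1\ot f_i(z))\K^{-1}&=\psi_i^+(zq^{c_1/2})\ot f_i(zq^{c_1}),\\
\K^{-1}(1\ot e_i(z))\K&=\psi_i^+(zq^{-c_1/2})\ot e_i(zq^{-c_1}),\\
\K^{-1}(f_i(z)\ot1)\K&=f_i(zq^{-c_2})\ot\psi_i^-(zq^{-c_2/2}).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{ae}, $\mathrm{ad}\,M$ multiplies $e_i(z)\ot1$, $1\ot f_i(z)$,
$1\ot e_i(z)$, $f_i(z)\ot1$ respectively by the sum over $n>0$ of
\[
\kappa(zq^{-c_1})^n\,1\ot\tilde a_{i,-n},\qquad
-\kappa(zq^{-c_2})^{-n}\,\tilde a_{i,n}\ot1,\qquad
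\kappa z^{-n}\,\tilde a_{i,n}\ot1,\qquad
-\kappa z^n\,1\ot\tilde a_{i,-n}.
\]
These sums commute with $M$ and exponentiate to the series $\psi_i^\pm$ without
their factors $q^{\pm h_i}$. Conjugation by $Q^{\pm1}$ supplies those factors
and multiplies the arguments in the two tensor places by $q^{\pm c_2}$ and
$q^{\pm c_1}$. This gives the four formulas. Next, \eqref{delta} gives for $n>0$
\[
\Delta\tilde a_{i,n}=q^{-nc_2}\tilde a_{i,n}\ot1+1\ot\tilde a_{i,n},\qquad
\Delta\tilde a_{i,-n}=\tilde a_{i,-n}\ot1+q^{nc_1}\,1\ot\tilde a_{i,-n}.
\]
Hence $(\Delta\ot\id)M=Q_{23}^{-1}M_{13}Q_{23}+M_{23}$ and
$(\id\ot\Delta)M=Q_{12}^{-1}M_{13}Q_{12}+M_{12}$, with commuting summands. The
corresponding coproducts of $Q$ are $Q_{13}Q_{23}$ and $Q_{13}Q_{12}$.
\end{proof}

\section{The universal $\R$-matrix}

We recall the axioms for the cycles, locate the zeros of products of currents,
and prove the addition formula. The first theorem follows by applying this
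formula to four sums of currents.

\subsection{Factorizable cycles \cite{DKP}}

A labeled set is a finite set $I$ with a map $\iota:I\to\{1,\dots,r\}$. Attach a
variable $z_k$ to each $k\in I$. For $k\ne l$ and $b=b_{\iota(k)\iota(l)}$ put
\[
\la_{kl}=z_k-q^{b}z_l\quad\text{if }b\ne0,\qquad \la_{kl}=1\quad\text{if }b=0.
\]
Let $U_I\subset(\CC^*)^I$ be the complement of the hyperplanes $\la_{kl}=0$. We
integrate functions
\begin{equation}\label{F}
F=P\Big/\prod_{k\ne l}\la_{kl},\qquad P\text{ a Laurent polynomial},
\end{equation}
over cycles $D$ in $U_I$, writing $\oint_DF$ for the integral of
$F\bigwedge_k\frac{dz_k}{2\pi iz_k}$. A sign $\oint$ with no cycle refers to the
unit circle. Dilations act trivially on the homology of $U_I$, so a homogeneous
function of nonzero degree has integral zero.

There are two kinds of \emph{Serre strata}. For the first, take $i\neq j$ with
$b_{ij}\ne0$, a variable $z_0$ with label $j$, and $m=1-2b_{ij}/b_{ii}$ variables
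$z_1,\dots,z_m$ with label $i$. The stratum is the \emph{wheel}\footnote{That is,
$z_0=q^{(2k-m-1)b_{ii}/2}z_k$ for $1\le k\le m$, as in \cite{E}. The exponents
in \cite{DKP} are misprinted with $m$ in place of $m-1$.}
\begin{equation}\label{wheel}
\la_{01}=\la_{12}=\dots=\la_{m-1,m}=\la_{m0}=0 .
\end{equation}
It has codimension $m$, because $2b_{ij}+(m-1)b_{ii}=0$. Since $q$ is not a root
of unity, no other $\la_{kl}$ vanishes on it. A stratum of the second kind is
$z_k=z_{k'}=q^{\pm b}z_l$, where $\iota(k)=\iota(k')$ and
$b=b_{\iota(k)\iota(l)}\ne0$. It has codimension $2$ and lies on two of the
hyperplanes. The function $F$ is \emph{admissible} if all iterated residues of
its form on Serre strata vanish.

\begin{lem}\label{adm}
If $P$ vanishes to second order on every wheel, and vanishes on every stratum
of the second kind, then $F$ is admissible.
\end{lem}

\begin{proof}
Suppose a stratum has codimension $s$ and lies on $p$ hyperplanes, and $P$
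vanishes on it to order $v$. An iterated residue is an integral over a small
$s$-torus transversal to the stratum at a generic point. Contracting the torus
by a factor $\rho$ does not change the integral, and shows that it is
$O(\rho^{v+s-p})$. In both cases $v+s-p\ge1$.
\end{proof}

For $I=J\sqcup K$ and cycles $D_J$, $D_K$, let $D_J\times D_K$ be their product
after the second has been contracted far towards the origin. To integrate over
it, one expands $1/\la_{kl}$ and $1/\la_{lk}$, for $k\in J$ and $l\in K$, in
powers of $z_l/z_k$, and integrates term by term over $D_J$ and $D_K$. Cycles
$D_I\in H_{|I|}(U_I)$ form a \emph{factorizable system of antisymmetric cycles}
if the following hold for admissible $F$.
\begin{itemize}
\item[(D1)] If $|I|=1$, then $D_I$ is the unit circle.
\item[(D2)] $\oint_{D_I}F$ does not change when the labeled variables are renamed.
\item[(D3)] If $I=J\sqcup K$ and $F$ has no pole on $\la_{kl}=0$ for $k\in J$,
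$l\in K$, then $\oint_{D_I}F=\oint_{D_J\times D_K}F$.
\end{itemize}
From now on we fix such a system.

\subsection{Poles and zeros of matrix coefficients}

A \emph{field} on a graded space $V$ is a series $\sum x_nz^{-n}$ in which $x_n$
is an operator of degree $n$. We study operator series through their
\emph{blocks} $V_a\to V_b$, and call a series \emph{polynomial} if each block is
a Laurent polynomial. Tensor products of polynomial series are polynomial,
because a graded piece of $V\ot W$ is a finite sum of spaces $V_a\ot W_b$.

A \emph{family} $x$ consists of fields $x_1(z),\dots,x_r(z)$, and we abbreviate
$x_{\iota(k)}(z_k)$ to $x(z_k)$. The next notions come in two types. Put
$\mu_{kl}=\la_{kl}$ in \emph{type $e$}, and $\mu_{kl}=\la_{lk}$ in \emph{type
$f$}. Two families $x,y$ \emph{exchange} if, for all labels,
\begin{equation}\label{exch}
\mu_{kl}\,x(z_k)y(z_l)=\mp\,\mu_{lk}\,y(z_l)x(z_k),
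\end{equation}
with the sign $+$ exactly when $b_{\iota(k)\iota(l)}=0$. If $x^1,\dots,x^n$
exchange pairwise, the \emph{numerator} of their product is
\[
N=\prod_{k<l}\mu_{kl}\cdot x^1(z_1)\cdots x^n(z_n).
\]
The following facts are standard, see \cite{E}.

\begin{lem}\label{num}
\textup{(i)} Reordering the factors changes $N$ by a sign, which depends only on
the permutation and the labels.

\textup{(ii)} $N$ is polynomial, and the product is the expansion of
$N/\prod_{k<l}\mu_{kl}$ for $|z_1|\gg\dots\gg|z_n|$.

\textup{(iii)} $N$ vanishes wherever the numerator of a subset of the factors
does.
\end{lem}

\begin{proof}
For (i), apply \eqref{exch} to adjacent factors. A block of the product is
homogeneous. As the intermediate degrees are bounded above, it is a monomial
times a Taylor series in $z_2/z_1,\dots,z_n/z_{n-1}$, and the $\mu_{kl}$ are
invertible among such series. In particular the powers of $z_n$ in a block of
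$N$ are bounded below. By (i) this holds for every variable, so by homogeneity
the block is a finite sum. This is (ii). For (iii), put the chosen factors last.
In a block of $N$, the coefficient of a monomial in the other variables is then
a finite sum of terms, each having a block of the smaller numerator as a factor.
\end{proof}

A \emph{current} of a given type is a family which exchanges with itself and
whose numerators vanish on all wheels. These numerators also vanish at $z_k=z_l$
whenever $\iota(k)=\iota(l)$, because the numerator of the two factors
$x(z_k)$, $x(z_l)$ is then skew-symmetric.

\begin{lem}\label{cur}
On a highest degree module, $e$ and $f$ are currents of types $e$ and $f$.
\end{lem}

\begin{proof}
Replacing $q$ by $q^{-1}$ swaps the types, up to constant factors, and preserves
the set of wheels. So it suffices to treat $e$. Relation \eqref{exch} is
\eqref{ee}, or \eqref{serre} when $b_{ij}=0$. By Lemma \ref{num}(iii), it remains
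to show that the numerator $N$ of $e_j(z_0)e_i(z_1)\cdots e_i(z_m)$ vanishes on
\eqref{wheel}.

Read indices modulo $m+1$ and write $\la_{k,k+1}=z_k(1-\xi_k)$, so that
$\xi_0\xi_1\cdots\xi_m=1$. Take a block of \eqref{serre} and multiply it by all
$\la_{kl}$ with $l\ne k+1$. The result is homogeneous, so we may put $z_0=1$ and
regard it as a series in $\xi_0,\dots,\xi_{m-1}$. It has one term for each
ordering of the variables. By Lemma \ref{num}(ii), this term is a Laurent
polynomial times
\[
\prod_{k:\ z_k\text{ stands to the left of }z_{k+1}}(1+\xi_k+\xi_k^2+\cdots).
\]
Extract the coefficient of $(\xi_0\cdots\xi_{m-1})^s$ for large $s$. In any
ordering other than $z_0,z_1,\dots,z_m$, some $k<m$ is missing from the product.
The powers of this $\xi_k$ are then bounded above, since $\xi_m$ only lowers
them, and the term contributes nothing. The one remaining term is the Taylor
expansion of $P/\prod_{k<m}(1-\xi_k)$, where $P$ is $N$ times a monomial and some
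$\la_{kl}$ with $l\ne k+1$. It contributes $P(1,\dots,1)$. Thus $P$ vanishes on
the wheel, and so does $N$.
\end{proof}

\subsection{The addition formula}

Let $x$ be a current of type $f$ on $V$, and $y$ a current of type $e$ on $W$.
Their ordered exponential is the formal series
\begin{equation}\label{E}
\E(x,y)=1+\sum_{n>0}\frac{\kappa^n}{n!}\sum_{\iota}\oint_{D_I}
x(z_1)\cdots x(z_n)\ot y(z_1)\cdots y(z_n),
\end{equation}
where $\iota$ runs over the labelings of $I=\{1,\dots,n\}$. The integrand means
the rational function $N_x\ot N_y/\prod_{k\ne l}\la_{kl}$ built from the two
numerators. Each term is an operator of degree zero on $V\ot W$. The series
depends only on the fields $x_i(z)\ot y_i(z)$. It is unchanged when their
argument is rescaled, and conjugating them by an operator of degree zero
conjugates $\E(x,y)$.

For two families, write $x'\prec x''$ if they exchange and the numerator
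$\mu_{kl}\,x'(z_k)x''(z_l)$ vanishes on $\la_{kl}=0$, for all labels.

\begin{prop}\label{add}
If $x'\prec x''$ are currents of type $f$, then $x'+x''$ is a current, and
\[
\E(x'+x'',y)=\E(x',y)\,\E(x'',y).
\]
The same holds in the second argument, for currents $y'\prec y''$ of type $e$.
\end{prop}

\begin{proof}
A product of the fields $x'+x''$ is a sum over decompositions $I=J\sqcup K$, with
$x'$ in the places $J$ and $x''$ in the places $K$. Let $N_{J,K}$ be the
numerator of such a term. By Lemma \ref{num}(iii), it vanishes on $\la_{kl}=0$
for $k\in J$, $l\in K$, and on the wheels inside $J$ or inside $K$. Any other
wheel, being a closed chain, has a step from $J$ to $K$. So $N_{J,K}$ vanishes on
all wheels, and $x'+x''$ is a current.

The numerator $N_y$ vanishes on the Serre strata of both kinds. By Lemma
\ref{adm}, $N_{J,K}\ot N_y/\prod\la_{kl}$ is admissible, and by (D3) we may
integrate it over $D_J\times D_K$. We may also put the factors from $J$ first,
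since the signs of Lemma \ref{num}(i) in the two numerators cancel. The expansion
in the $z_l/z_k$, $k\in J$, $l\in K$, is then the integrand of $(x',y)$ on $J$
times that of $(x'',y)$ on $K$, so the integral is the product of their
integrals. By (D2), after summation over the labels it depends only on $|J|$ and
$|K|$. Finally, $\frac1{n!}\binom n{|J|}=\frac1{|J|!\,|K|!}$. The proof for the
second argument is the same, with the tensor factors interchanged.
\end{proof}

All the relations $\prec$ that we need come from the following two chains:
\begin{equation}\label{chain}
\begin{aligned}
\psi^+(zq^{c/2})&\prec f(z)\prec\psi^-(zq^{-c/2})&&\text{in type }f,\\
\psi^-(zq^{c/2})&\prec e(z)\prec\psi^+(zq^{-c/2})&&\text{in type }e.
\end{aligned}
\end{equation}
To check them, let $g(u)$ be the Taylor series of
$(q^{b_{ij}}-u)/(1-q^{b_{ij}}u)$. Exponentiating \eqref{ae} gives
\begin{align*}
\psi_i^\pm(zq^{\mp c/2})\,e_j(w)&=g\bigl((w/z)^{\pm1}\bigr)^{\pm1}\,
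e_j(w)\,\psi_i^\pm(zq^{\mp c/2}),\\
\psi_i^\pm(zq^{\pm c/2})\,f_j(w)&=g\bigl((w/z)^{\pm1}\bigr)^{\mp1}\,
f_j(w)\,\psi_i^\pm(zq^{\pm c/2}),
\end{align*}
and clearing denominators gives \eqref{exch}. In each of the four cases, one side
of \eqref{exch} is $\pm\la_{kl}$ times a product with $\psi^+$ on the right or
$\psi^-$ on the left. Only finitely many modes of $\psi^\pm$ enter a block of such
a product. It is therefore polynomial, and the numerator vanishes on $\la_{kl}=0$.

\subsection{The axioms of the universal $R$-matrix}

The tensor introduced in \cite{DKP} is
\[
\R=\K\,\Rb,\qquad \Rb=\E(f,e).
\]
The $n$-th term of $\Rb$ moves a weight of height $n$ from the first tensor factor
to the second, while $\K$ preserves both weights. Hence $\R$ is invertible as a
formal series, and only finitely many terms enter a matrix coefficient of the
identities below between weight vectors.

\begin{theorem}[{\cite[Theorem 1]{DKP}}]\label{T1}
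Let $\g$ be any simple Lie algebra and $\{D_I\}$ any factorizable system of
antisymmetric cycles. Then
\[
(\Delta\ot\id)\R=\R_{13}\R_{23},\qquad(\id\ot\Delta)\R=\R_{13}\R_{12},\qquad
\R\,\Delta(a)=\Delta^{op}(a)\,\R
\]
for all $a\in\UqD$.
\end{theorem}

\begin{proof}
\emph{Coproducts.} Write $\Delta f=f'+f''$ and $\Delta e=e'+e''$, with the
summands ordered as in \eqref{delta}. All four are currents, by Lemma \ref{cur}
and because the fields $\psi^+_i$ commute with each other, as do the $\psi^-_i$.
By \eqref{chain}, $f'\prec f''$ and $e'\prec e''$. Proposition \ref{add} gives
\[
(\Delta\ot\id)\Rb=\E(f',e)\,\Rb_{23},\qquad(\id\ot\Delta)\Rb=\E(f,e')\,\Rb_{12}.
\]
By Lemma \ref{K}, the maps $X\mapsto\K_{23}^{-1}X\K_{23}$ and
$X\mapsto\K_{12}^{-1}X\K_{12}$ send $f_i(z)\ot1\ot e_i(z)$ to $f_i'\ot e_i$ and to
$f_i\ot e_i'$, both taken at the point $zq^{-c_2}$. Therefore
\[
\E(f',e)=\K_{23}^{-1}\Rb_{13}\K_{23},\qquad \E(f,e')=\K_{12}^{-1}\Rb_{13}\K_{12}.
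\]
Multiplying on the left by $\K_{13}\K_{23}$ and $\K_{13}\K_{12}$ respectively, we
get the first two identities.

\emph{Intertwining.} Fix $i$ and $m\in\ZZ$. Extend the scalars of the first
module by an element $\ep$ of degree $-m$ with $\ep^2=0$. Then $s=1+\ep e_{i,m}$
has degree zero, and by \eqref{ef}
\[
sfs^{-1}=-\ep u^++f+\ep u^-,\qquad
u_j^\pm(z)=\delta_{ij}\,\kappa^{-1}(zq^{\pm c_1})^m\,\psi_i^\pm(zq^{\pm c_1/2}).
\]
The families $\pm\ep u^\mp$ are currents, since $\ep^2=0$. By \eqref{chain},
$f\prec\ep u^-$ and $-\ep u^+\prec f+\ep u^-$. Using Proposition \ref{add} twice,
we get
\[
(s\ot1)\,\Rb\,(s\ot1)^{-1}=(1-\ep A^+)\,\Rb\,(1+\ep A^-),
\]
where $A^\pm=\kappa\oint u_i^\pm(z)\ot e_i(z)$ is the coefficient of $z^{-m}$ in
$\psi_i^\pm(zq^{\mp c_1/2})\ot e_i(zq^{\mp c_1})$. The part linear in $\ep$ reads
\[
(e_{i,m}\ot1+A^+)\,\Rb=\Rb\,(e_{i,m}\ot1+A^-).
\]
The bracket on the right is $\Delta(e_{i,m})$. By Lemma \ref{K}, the one on the
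left is $\K^{-1}\Delta^{op}(e_{i,m})\K$. This proves the third identity for
$a=e_{i,m}$.

For $a=f_{i,m}$, take $s=1+\ep f_{i,m}$ in the second module. Now
\[
ses^{-1}=-\ep v^-+e+\ep v^+,\qquad
v_j^\pm(z)=\delta_{ij}\,\kappa^{-1}(zq^{\mp c_2})^m\,\psi_i^\pm(zq^{\mp c_2/2}).
\]
The second chain in \eqref{chain} gives in the same way
$(1\ot f_{i,m}+B^-)\Rb=\Rb(1\ot f_{i,m}+B^+)$, where $B^\pm$ is the coefficient of
$z^{-m}$ in $f_i(zq^{\pm c_2})\ot\psi_i^\pm(zq^{\pm c_2/2})$. The two brackets are
$\K^{-1}\Delta^{op}(f_{i,m})\K$ and $\Delta(f_{i,m})$.

For $c$, $d$, $h_i$ and their exponentials the identity holds because $\R$ has
total degree and weight zero. By \eqref{ef}, these elements together with the
$e_{i,m}$ and $f_{i,m}$ generate $\Uq$. The identity passes to $\UqD$ by
continuity.
\end{proof}

\section{The exponential formula for $\UslD$}

Now let $\g=\mathfrak{sl}_2$, so that $b_{11}=2$, labels can be dropped, and
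there are no wheels. We write the integrand of $\Rb$ as a determinant, and then
compute $\log\Rb$ from (D1)--(D3). Theorem \ref{T1} is not used.

\subsection{Tensor fields and the Cauchy determinant}

Put $t(z)=\kappa f(z)\ot e(z)$ and $T_n=t(z_1)\cdots t(z_n)$. The composed fields
of \cite{DKP} and their zero modes are defined by $t^{(1)}(z)=t(z)$ and
\[
t^{(n)}(z)=-\mathop{\mathrm{res}}_{z_1=q^{2(n-1)}z}
t(z_1)\,t^{(n-1)}(z)\,\frac{dz_1}{z_1},\qquad I^{(n)}=\oint t^{(n)}(z).
\]
Let $y_{kl}=q^{-2}z_k/z_l$, so that $\la_{kl}=-q^2z_l(1-y_{kl})$ for $k\neq l$.
Cauchy's determinant formula says that
\[
\det\Bigl(\frac1{1-y_{kl}}\Bigr)_{k,l=1}^n
=\frac{q^{-n(n-1)}}{(1-q^{-2})^n}\prod_{k\ne l}\frac{1-z_k/z_l}{1-y_{kl}} .
\]
Both numerators in $T_n=\kappa^nN_f\ot N_e/\prod\la_{kl}$ are skew-symmetric,
hence divisible by $\prod_{k<l}(z_k-z_l)$. Therefore
\begin{equation}\label{det}
T_n=\Phi_n\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)
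\prod_{k=1}^n\frac1{1-y_{k,\sigma(k)}},
\qquad\Phi_n\text{ symmetric and polynomial}.
\end{equation}

Abbreviate $y_k=y_{k,k+1}$ for $k<n$, and $y_n=y_{n1}$. Denote by
$P^\circ(z)=P(q^{2(n-1)}z,\dots,q^2z,z)$ the restriction of a function to the
\emph{string} $y_1=\dots=y_{n-1}=1$. No other $y_{kl}$ equals $1$ there. We have
\begin{equation}\label{tn}
t^{(n)}(z)=\bigl((1-y_1)\cdots(1-y_{n-1})\,T_n\bigr)^\circ
=\frac{(-1)^{n-1}}{1-q^{-2n}}\,\Phi_n^\circ(z).
\end{equation}
The first equality follows by induction on $n$. Indeed, $t(z_1)T_{n-1}$ is the
expansion of $T_n$ at $z_1=\infty$, and taking minus the residue at the simple
pole $y_1=1$ means multiplying by $1-y_1$ and setting $y_1=1$. The second holds
because the cycle $k\mapsto k+1$ is the only permutation in \eqref{det} with all
$n-1$ poles.

\subsection{Calculation of the logarithm}

Each term of \eqref{det} has the form
\begin{equation}\label{graph}
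F=P\Big/\prod_{(k\to l)\in\Gamma}(1-y_{kl}),
\end{equation}
where $P$ is a Laurent polynomial, and the graph $\Gamma$ on the vertex set $I$ is
a disjoint union of oriented paths and cycles. (A fixed point of $\sigma$ gives an
isolated vertex and a constant factor.) Every function \eqref{graph} is admissible
by Lemma \ref{adm}. Indeed, the two hyperplanes through a Serre stratum correspond
to two arrows with a common head or a common tail, and $\Gamma$ lacks at least one
of them.

For such a function and a positive integer $\nu$, put
\[
Z_F(\nu)=\sum_{\phi:\,I\to\{1,\dots,\nu\}}\ \oint_{D_\phi}F,\qquad
D_\phi=D_{\phi^{-1}(1)}\times\dots\times D_{\phi^{-1}(\nu)},
\]
omitting empty factors. An ordered partition of $I\ne\emptyset$ into $s$ nonempty
parts comes from $\binom\nu s$ maps $\phi$. So $Z_F$ is a polynomial in $\nu$
without constant term. Let $L(F)$ be its coefficient of $\nu$. Both $Z_F$ and
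$L(F)$ extend linearly to sums of functions \eqref{graph}.

Since $T_n$ is symmetric, (D2) shows that $\oint_{D_\phi}T_n$ is the ordered
product of the integrals of $T_{n_1},\dots,T_{n_\nu}$ over their own cycles,
where $n_a=|\phi^{-1}(a)|$. There are $n!/(n_1!\cdots n_\nu!)$ maps $\phi$ with
given $n_a$. Thus $Z_{T_n}(\nu)/n!$ is the $n$-th term of
$\Rb^{\,\nu}=\exp(\nu\log\Rb)$, and
\begin{equation}\label{log}
\log\Rb=\sum_{n>0}\frac{L(T_n)}{n!}.
\end{equation}

\begin{lem}\label{L}
Let $F$ be as in \eqref{graph}.

\textup{(i)} If $\Gamma$ is disconnected, then $L(F)=0$.

\textup{(ii)} If $\Gamma$ is the path $1\to2\to\dots\to n$, then
$L(F)=\frac1n\oint P^\circ(z)$.
\end{lem}

\begin{proof}
(i) We may take $P$ to be a monomial. Then $F=F'F''$, with factors of the form
\eqref{graph} on complementary nonempty sets of variables $I'$ and $I''$. To
integrate over $D_\phi$, expand the factors that join different fibres of $\phi$.
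In each term, the integrand on a fibre $B$ has no poles joining $B\cap I'$ and
$B\cap I''$, so its integral splits by (D3). Hence
\[
\oint_{D_\phi}F=\oint_{D_{\phi|I'}}F'\cdot\oint_{D_{\phi|I''}}F''.
\]
So $Z_F=Z_{F'}Z_{F''}$, which is divisible by $\nu^2$.

(ii) A multiple of $1-y_k$ in the numerator, with $k<n$, cuts the path. By (i) we
may therefore replace $P$ by $P^\circ(z_n)$, and then, by homogeneity, by its
constant term. So let $P=1$.

All arrows go from a smaller index to a larger one. In each fibre of $\phi$,
(D3) and (D1) therefore let us split off the variables one at a time, largest
index first. This replaces $D_\phi$ by a torus on which $|y_k|\gg1$ if
$\phi(k)<\phi(k+1)$, and $|y_k|\ll1$ otherwise. The constant term of
$1/(1-y_k)$ is $0$ in the first case and $1$ in the second, and
$y_1,\dots,y_{n-1},z_n$ are coordinates on the torus. Hence
\[
Z_F(\nu)=\#\{\phi:\ \phi(1)\ge\dots\ge\phi(n)\}
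=\frac{\nu(\nu+1)\cdots(\nu+n-1)}{n!}=\frac\nu n+O(\nu^2).\qedhere
\]
\end{proof}

Now apply $L$ to \eqref{det}. By Lemma \ref{L}(i), only the $(n-1)!$ cycles of
length $n$ contribute. They have sign $(-1)^{n-1}$, and their contributions are
equal, by (D2) and the symmetry of $\Phi_n$. For the cycle $k\mapsto k+1$, the
relation $y_1\cdots y_n=q^{-2n}$ gives the telescoping sum
\[
\frac{1-q^{-2n}}{(1-y_1)\cdots(1-y_n)}
=\sum_{k=1}^n\frac{y_1\cdots y_{k-1}}{\prod_{l\ne k}(1-y_l)} .
\]
The graph of the $k$-th summand is a path through all the vertices. On its string
$y_1\cdots y_{k-1}=1$, and the symmetric function $\Phi_n$ restricts to
$\Phi_n^\circ$. By Lemma \ref{L}(ii) and \eqref{tn},
\[
L(T_n)=(n-1)!\cdot\frac{(-1)^{n-1}}{1-q^{-2n}}\cdot n\cdot
\frac1n\oint\Phi_n^\circ(z)=(n-1)!\,I^{(n)} .
\]
Substituting this into \eqref{log}, we obtain the second theorem.

\begin{theorem}[{\cite[Theorem 2]{DKP}}]\label{T2}
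Let $\g=\mathfrak{sl}_2$. For every factorizable system of antisymmetric cycles,
\[
\Rb=\exp\Bigl(\sum_{n\ge1}\frac{I^{(n)}}n\Bigr)
=\exp\Bigl(\sum_{n\ge1}\frac1n\int_{|z|=1}t^{(n)}(z)\,\frac{dz}{2\pi iz}\Bigr).
\]
\end{theorem}

\subsection{Some complements}\label{compl}

Theorem \ref{T2} shows that for $\mathfrak{sl}_2$ all factorizable systems give
the same $\Rb$. For completeness we construct one. If $|q|>1$, take the tori
$|z_k|=1$, as in \cite{DK,DKP}. They satisfy (D1) and (D2). When the variables
in $K$ are contracted simultaneously, the torus meets only the hyperplanes
$z_k=q^2z_l$ with $k\in J$, $l\in K$, which gives (D3). Admissibility is not
needed here.

Any other $q$ can be joined to this region by a smooth path avoiding zero and
the roots of unity. Along it, the intersection lattice of the hyperplanes $z_k=0$
and $\la_{kl}=0$ is constant. The complements in a smooth family of arrangements
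with constant lattice form a trivial fibration over the path \cite{R}, so the tori
can be transported along it. For a fixed numerator and a fixed set of factors in
the denominator, both sides of (D2) and (D3) are analytic in $q$. Both axioms
therefore persist.

Formula \eqref{tn} also gives the closed form of the composed fields found in
\cite{DKP}. By \eqref{ee},
\[
T_n=\kappa^n\prod_{k<l}\frac{q^2z_k-z_l}{z_k-q^2z_l}\;
f(z_1)\cdots f(z_n)\ot e(z_n)\cdots e(z_1)
\]
as rational functions, and both products of currents are regular on the string.
There the scalar factor with $l-k=s>1$ equals $[s+1]/[s-1]$, while the factor
with $l=k+1$, multiplied by $1-y_k$, equals $\kappa[2]$. Hence
\[
t^{(n)}(z)=\kappa^{2n-1}\,[n-1]!\,[n]!\;
f(q^{2(n-1)}z)\cdots f(q^2z)f(z)\ot e(z)e(q^2z)\cdots e(q^{2(n-1)}z).
\]

\end{document}
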